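\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\eps{\varepsilon}\def\p{\partial}\def\d{\,\mathrm d}\def\i{\mathrm i}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\sT{\mathsf T}

\begin{document}

\title[Quasi-linear systems with arbitrary L\'evy operators]{Global regularity of quasi-linear nonlocal parabolic systems with arbitrary L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
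\thanks{{\it Keywords:} L\'evy operator, quasi-linear system, critical Burgers equation, $L^p$-maximal regularity, martingale}

\begin{abstract}
We study the systems $\p_tu=Lu+\sum_ja_j(t,x,u)A_ju+f(t,x,u)$, where $a_j\ge0$ and $L,A_j$ generate arbitrary L\'evy processes in $\R^d$. We assume that the real part of the symbol $\psi$ of $L$ grows at least like some power and dominates the symbols of the $A_j$. We prove that smooth bounded data of any size then give a unique global smooth solution. The L\'evy measures need no density, symmetry, cancellation or scaling. In particular, the multidimensional Burgers system is globally regular whenever $\Re\psi(\xi)\ge c|\xi|$ for large $\xi$. For $d\ge2$ this condition is also necessary for the a priori $L^p$-estimate of the gradient. The proof uses neither De Giorgi's nor Krylov--Safonov's theory. It combines $L^p$-maximal regularity with the martingale property of the solution and a correlation inequality for heat kernels.
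\end{abstract}

\maketitle

\section{Introduction}

The Burgers system with nonlocal diffusion reads
\begin{equation}\label{Bur}
\p_tu+u\cdot\nabla u=Lu,\qquad u(0)=u_0 .
\end{equation}
Here $u:[0,\infty)\times\R^d\to\R^d$, and $L$ is the generator of a L\'evy process $Z$ with exponent $\psi$, so that $\E e^{\i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. The only evident a priori bound is the maximum principle. For $L=-(-\Delta)^{\alpha/2}$ this bound is critical when $\alpha=1$. In one dimension, solutions stay smooth for $\alpha\ge1$ and can blow up for $\alpha<1$ \cite{KNS,DDL}.

Several methods now handle the critical case. They include De Giorgi's iteration \cite{CV,CC}, moduli of continuity \cite{KNV,KNS}, nonlinear maximum principles \cite{CoV}, and Silvestre's H\"older estimate for bounded measurable drifts \cite{Si1,Si2}. Their extensions to other kernels \cite{CD,SS,DKSV} need a jump density with a lower bound on a substantial set at every scale.

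The linear theory with continuous coefficients needs no such density. Zhang \cite{Zh} proved $L^p$-maximal regularity for L\'evy measures lying between two possibly singular stable measures, and Dong and Ryu \cite{DR} treated general measures of a fixed order. Zhang also solved \eqref{Bur} and more general quasi-linear systems globally. That part of his paper rests on Silvestre's estimate, and is therefore confined to kernels comparable to $|y|^{-d-1}$ with a cancellation condition. It does not cover, for instance, $L=-|\p_1|-\dots-|\p_d|$.

For singular stable measures, Bass and Chen \cite{BC} proved H\"older regularity of harmonic functions when the coefficients are continuous. Very recently Hao and Zhang \cite{HZ} obtained Krylov's estimate for such measures with a large critical drift, and announced Krylov--Safonov estimates. These works use the homogeneity of the stable measure. Quasi-linear systems with more general jumps were solved in \cite{SP} in the presence of a nondegenerate second order term.

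In this paper we remove the structural assumptions on the L\'evy measure, and we also let the diffusion depend on the solution. We consider, for $u:[0,T]\times\R^d\to\R^m$, the system
\begin{equation}\label{Sys}
\p_tu=Lu+\sum_{j=1}^Na_j(t,x,u)A_ju+f(t,x,u),\qquad u(0)=u_0 .
\end{equation}
The $a_j$ are nonnegative scalars, and $A_j$ is the generator of a L\'evy process with exponent $\varphi_j$. Gaussian parts are allowed, and so are pure drifts $A_j=\pm\p_i$. Put $\sigma:=\Re\psi$. Our two assumptions involve only the symbols.
\begin{enumerate}[{\bf(H1)}]
\item There are $\kappa,\beta>0$ such that
$$V(t):=(2\pi)^{-d}\int_{\R^d}e^{-t\sigma(\xi)}\d\xi\le\kappa t^{-\beta},\qquad t\in(0,1].$$
\item There is $\Lambda\ge1$ such that $|\varphi_j|\le\Lambda(1+\sigma)$ for $j=1,\dots,N$.
\end{enumerate}
Condition {\bf(H1)} holds as soon as $\sigma(\xi)\ge c|\xi|^\alpha$ for large $\xi$ and some $\alpha>0$. No matching upper bound is required, and $\Im\psi$ is unrestricted. By {\bf(H2)}, the quasi-linear terms may have the same strength as $L$, and they need not be small. We prove the following.
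\begin{enumerate}[$\bullet$]
\item Under {\bf(H1)} and {\bf(H2)}, system \eqref{Sys} with smooth coefficients and $u\cdot f\le C(1+|u|^2)$ has a unique global smooth solution for every $u_0\in C_b^\infty$ (Theorem \ref{Main}).
\item Bounded solutions have an a priori modulus of continuity. It does not depend on $m$, on derivatives of $f$, or on the time regularity of the $a_j$ (Theorem \ref{Cont}).
\item The Burgers system \eqref{Bur} is globally regular for every L\'evy operator with
\begin{equation}\label{Crit}
\liminf_{|\xi|\to\infty}\Re\psi(\xi)/|\xi|>0 .
\end{equation}
For $d\ge2$, condition \eqref{Crit} is equivalent to the a priori $L^p$-estimate of $\nabla u$ under bounded forcing (Corollary \ref{CorB} and Theorem \ref{Opt}).
\end{enumerate}

The main difficulty is the modulus of continuity. The usual route treats $a_j(t,x,u)$ as a merely measurable coefficient. The covering arguments this requires are not available here, because the heat kernel of $L$ may have no doubling property at many scales. Instead, we use the fact that the coefficients are functions of the solution.

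Along the Markov process attached to \eqref{Sys}, the solution is a bounded martingale up to a Lipschitz term. It is therefore almost constant on most time scales, and so are the coefficients. On such a scale $L^p$-theory compares the process with one having frozen coefficients. Two frozen processes may have very different coefficients, but we show that at suitable scales their laws overlap by a definite amount. This forces the two values of the solution to agree.

Some ingredients have known antecedents. Selecting a scale of small energy is classical for diagonal elliptic systems \cite{HW}, and martingales were used for the continuity of harmonic maps in \cite{Ke}. The overlap rests on an inequality of Regev and Stephens-Davidowitz \cite{RS}, which Price \cite{Pr} transferred to heat kernels on abelian Cayley graphs. The perturbation step follows Stroock and Varadhan \cite[Chapter 7]{SV}. The $L^p$-estimate that we need is related to those of \cite{BB,Zh,DR}. We prove it from a Hardy--Stein identity as in \cite{BBL}.

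We do not obtain a linear Krylov--Safonov estimate under {\bf(H1)} and {\bf(H2)}. Nor do we recover the logarithmically supercritical range known for regular radial kernels \cite{DKSV}.

Section 2 contains the maximum principle and the overlap of heat kernels. Section 3 is devoted to $L^p$-maximal regularity. The continuity estimate is proved in Section 4, and global solvability in Section 5. Section 6 treats critical transport terms and gives examples.

\medskip
{\bf Notations:}
\begin{enumerate}[$\bullet$]
\item $\delta_yw(x):=w(x+y)-w(x)$, $\ B_r(z)$ is a ball, $B_r:=B_r(0)$, and $p':=p/(p-1)$.
\item $\W^\infty:=\bigcap_{k\ge0,\,1<r<\infty}W^{k,r}$. The $L^p$ Fourier multiplier norm is $\|\cdot\|_{M_p}$.
\item $\cC_T$ is the space of functions $u$ on $[0,T]\times\R^d$ such that $\nabla^ku$ and $\p_t\nabla^ku$ are bounded and continuous for all $k\ge0$.
\item $\|g\|_{p,t}:=\|g\|_{L^p([0,t]\times\R^d)}$ and $[g]_{p,t}:=\sup_z\|g\|_{L^p([0,t]\times B_1(z))}$.
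\item $\cA_\Lambda$ is the set of L\'evy generators whose exponent $\varphi$ satisfies $|\varphi|\le\Lambda(1+\sigma)$. The generator with exponent $\sigma$ is $S\in\cA_\Lambda$.
\end{enumerate}

{\bf Convention:} Constants $c,C$ may change from line to line. They may depend on $\psi$, but they depend on the $A_j$ only through $N$ and $\Lambda$. Conditions {\bf(H1)} and {\bf(H2)} are in force in Sections 2--5, except in Theorem \ref{Mult}.

\section{Preliminaries}

A L\'evy exponent $\varphi$ with triplet $(b,\Sigma,\nu)$ has the generator $A=-\varphi(D)$, that is,
$$Aw=b\cdot\nabla w+\tfrac12\operatorname{tr}(\Sigma\nabla^2w)+\int\big(\delta_yw-1_{|y|\le1}\,y\cdot\nabla w\big)\nu(\mathrm dy).$$
We use the following standard facts (see \cite{Sa} for background). The function $\Re\varphi$ is a symmetric L\'evy exponent. By subordination, $(1+\varphi)^{1/k}-1$ is a L\'evy exponent for each integer $k\ge1$. Moreover
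\begin{equation}\label{Trip}
|b|+|\Sigma|+\int(1\wedge|y|^2)\,\nu(\mathrm dy)\le C_d\sup_{|\xi|\le1}|\varphi(\xi)| .
\end{equation}
Hence the operators in $\cA_\Lambda\cup\{L\}$ are uniformly bounded from $C_b^2$ to $L^\infty$.

The generator $A^{(h)}:=(e^{hA}-1)/h$ is a bounded operator of compound Poisson type. Its exponent $(1-e^{-h\varphi})/h$ has modulus at most $|\varphi|$. So
\begin{equation}\label{Yos}
A\in\cA_\Lambda\ \Longrightarrow\ A^{(h)}\in\cA_\Lambda,\qquad\|A^{(h)}w-Aw\|_\infty\le h\|A^2w\|_\infty .
\end{equation}

\begin{lemma}[Maximum principle]\label{Max}
Let $\cL=L+\sum_jc_j(t,x)A_j$ with bounded $c_j\ge0$. Let $u\in\cC_T$ satisfy $u\cdot(\p_tu-\cL u)\le\lambda|u|^2+\mu$ with $\lambda,\mu\ge0$. Then
$$\|u(t)\|^2_\infty\le e^{2\lambda t}\big(\|u(0)\|_\infty^2+2\mu t\big).$$
\end{lemma}

\begin{proof}
Since $\cL|u|^2\ge2u\cdot\cL u$, the function $w=e^{-2\lambda t}|u|^2-2\mu t$ satisfies $\p_tw\le\cL w$. Let $\phi\ge0$ be smooth, zero on $B_1$, and equal to $2\|w\|_\infty+1$ outside $B_2$. Put $\phi_R=\phi(\cdot/R)$, so that $\|\cL\phi_R\|_\infty\to0$ as $R\to\infty$.

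Suppose that $\sup w>\sup w(0)$. For small $\eps>0$ and large $R$, the function $w-\eps t-\phi_R$ then attains its maximum at a positive time. There $(\p_t-\cL)(w-\eps t-\phi_R)\ge0$. But this quantity is at most $-\eps+\|\cL\phi_R\|_\infty<0$.
\end{proof}

The function $V$ is positive, continuous and nonincreasing. It need not be doubling, so we select the scales at which we work.

\begin{definition}
A time $\tau\in(0,1]$ is \emph{good} if
\begin{equation}\label{Good}
V(r)\le(\tau/r)^{\beta+1}V(\tau)\qquad\text{for all }r\in(0,\tau].
\end{equation}
\end{definition}

There are arbitrarily small good times. Indeed, $r^{\beta+1}V(r)\to0$ as $r\downarrow0$ by {\bf(H1)}. So this function attains its maximum on any interval $(0,t_1]\subset(0,1]$, and a maximum point is good.

Put $D:=4^{\beta+1}$. For good $\tau$ we measure displacements by
$$\rho_\tau(z):=\frac1{(2\pi)^dV(\tau)}\int(1-\cos(\xi\cdot z))\,e^{-\tau\sigma(\xi)/2}\d\xi .$$
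This function is continuous and nonnegative, and $\rho_\tau(0)=0$. Since $\tau(1+\sigma)e^{-\tau\sigma/2}\le3e^{-\tau\sigma/4}$ and $V(\tau/4)\le DV(\tau)$, we have
\begin{equation}\label{Mom}
\frac1{(2\pi)^dV(\tau)}\int\tau(1+\sigma)\,e^{-\tau\sigma/2}\d\xi\le3D .
\end{equation}

The next inequality is the analogue in $\R^d$ of the one in \cite{RS,Pr}. We give a direct proof by duplication of variables, a device that goes back to Ginibre \cite{Gi}.

\begin{lemma}\label{RSD}
Let $\chi$ be a symmetric L\'evy exponent with $e^{-\chi}\in L^1$. Let $q$ be the continuous probability density with characteristic function $e^{-\chi}$. Then
$$\frac{q(x+z)}{q(0)}\ge\Big(\frac{q(x)}{q(0)}\Big)^2\Big(\frac{q(z)}{q(0)}\Big)^2,\qquad x,z\in\R^d .$$
\end{lemma}

\begin{proof}
Let $\nu$ be the L\'evy measure of $\chi$. A trigonometric identity gives
$$\chi(a+b)+\chi(a-b)=2\chi(a)+2\chi(b)-2\int(1-\cos(a\cdot y))(1-\cos(b\cdot y))\,\nu(\mathrm dy).$$
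The last integral is a positive semidefinite kernel in $(a,b)$. By Schur's product theorem, so is
$$k(a,b):=e^{-\chi(a+b)-\chi(a-b)} .$$
The kernel $k$ is integrable, and even in each variable. Put
$$B(v,w):=2^d(2\pi)^{-2d}\iint\cos(v\cdot a)\cos(w\cdot b)\,k(a,b)\d a\d b .$$
Write $q(x)q(z)$ as a double Fourier integral in $(\xi,\eta)$ and substitute $\xi=a+b$, $\eta=a-b$. This gives $q(x)q(z)=B(x+z,x-z)$. In particular $B(v,v)=q(v)q(0)$. By the Cauchy--Schwarz inequality for $B$,
$$q(x)^2q(z)^2\le q(x+z)\,q(x-z)\,q(0)^2 .$$
It remains to use $q(x-z)\le q(0)$.
\end{proof}

Let $c=(c_1,\dots,c_N)$ be a continuous function of time with values in $[0,K]^N$. Let $W^c$ be a process with independent increments, independent of $Z$, such that $W_0^c=0$ and
$$\E e^{\i\xi\cdot(W^c_t-W^c_s)}=\exp\Big(-\sum_j\varphi_j(\xi)\int_s^tc_j(r)\d r\Big).$$
The process $Z+W^c$ has the generator $L+\sum_jc_j(t)A_j$. By Fourier inversion, its increment over a time interval of length $r$ has a density bounded by $V(r)$. The density of $Z_r+W^c_r$ is jointly continuous for $r>0$.

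\begin{proposition}[Overlap]\label{Over}
There is $c_0=c_0(\beta,NK\Lambda)>0$ with the following property. Let $\tau$ be good and let $\rho_\tau(y^1-y^2)\le\frac12$. For $i=1,2$, let $c^i$ be as above and let $p^i_r$ be the density of $y^i+Z_r+W^{c^i}_r$. Then
$$\int(p_r^1\wedge p_r^2)^2\d x\ge c_0V(\tau),\qquad r\in[\tau/4,\tau/2].$$
\end{proposition}

\begin{proof}
Let $q$ be the density with characteristic function $e^{-2r\sigma}$. Then $q(0)=V(2r)\ge V(\tau)$, and hence
$$1-q(z)/q(0)\le\rho_\tau(z).$$
Let $W$ be the difference of independent copies of $W^{c^1}_r$ and $W^{c^2}_r$. Then
$$\int p^1_rp^2_r\d x=\E\,q(y^1-y^2+W).$$

The vector $W$ is infinitely divisible, and its exponent has modulus at most $NK\Lambda\tau(1+\sigma)$. Choose the least $l\ge1$ with $n:=2^l-1\ge12DNK\Lambda$. In law, $W=W_1+\dots+W_n$ with i.i.d.\ summands, and
$$\E(1-\cos(\xi\cdot W_k))\le NK\Lambda\tau(1+\sigma(\xi))/n .$$
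By \eqref{Mom}, $\E\rho_\tau(W_k)\le\frac14$. So with probability at least $2^{-n}$ we have $\rho_\tau(W_k)\le\frac12$ for all $k$.

On this event, $y^1-y^2+W$ is a sum of $2^l$ vectors, at each of which $q\ge q(0)/2$. Add them in pairs and apply Lemma \ref{RSD} at each of the $l$ levels. We obtain
$$\int p^1_rp^2_r\d x\ge2^{-n-4^l}V(\tau).$$
On the other hand, $\|p_r^i\|_2^2\le V(r)\le DV(\tau)$. Therefore
$$\int p^1_rp^2_r\d x\le\int(p_r^1\wedge p_r^2)(p^1_r+p^2_r)\d x\le2(DV(\tau))^{1/2}\|p_r^1\wedge p_r^2\|_2 .$$
The two estimates give the claim.
\end{proof}

\section{$L^p$-maximal regularity under a condition on the symbols}

\begin{theorem}\label{Mult}
Let $\psi$ and $\varphi$ be any L\'evy exponents on $\R^n$ with $|\varphi|\le\Lambda(1+\Re\psi)$. For $p\in[2,\infty)$,
$$\Big\|\frac{1+\varphi}{1+\psi}\Big\|_{M_p}\le C(p,\Lambda).$$
\end{theorem}

\begin{proof}
Write $\sigma=\Re\psi$. For $a\in\R$ or $\R^2$, put $Ja=|a|^{p-2}a$ and $\tilde a=|a|^{p/2-1}a$. It is elementary that the three quantities
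\begin{equation}\label{Elem}
(Ja-Jb)\cdot(a-b),\qquad|\tilde a-\tilde b|^2,\qquad|b|^p-|a|^p-pJa\cdot(b-a)
\end{equation}
are all comparable to $|a-b|^2(|a|+|b|)^{p-2}$, with constants depending only on $p$.

{\bf (Step 1).} Let $\varphi$ be symmetric. It is the pointwise limit of the exponents $(1-e^{-h\varphi})/h\le\varphi$, and multiplier bounds pass to such limits. So we may assume that $\varphi(\xi)=\int(1-\cos(\xi\cdot y))\mu(\mathrm dy)$ with $\mu$ finite and symmetric.

Put $H=1+\varphi(D)$ and $Q_s=e^{-sH}$. For scalar or $\R^2$-valued $w$, define
$$\cD(w):=\int|w|^p\d x+\iint|\delta_yw|^2\big(|w|+|w(\cdot+y)|\big)^{p-2}\mu(\mathrm dy)\d x .$$
By the symmetry of $\mu$,
\begin{equation}\label{Form}
\langle Hv,w\rangle=\int v\cdot w\d x+\frac12\iint\delta_yv\cdot\delta_yw\,\mu(\mathrm dy)\d x .
\end{equation}
Thus $\langle Hw,Jw\rangle\asymp\cD(w)\asymp\langle H\tilde w,\tilde w\rangle$. Differentiating $\|Q_sw\|_p^p$ in $s$, we get the Hardy--Stein relation
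\begin{equation}\label{HS}
\|w\|_p^p=p\int_0^\infty\langle HQ_sw,JQ_sw\rangle\d s\asymp\int_0^\infty\cD(Q_sw)\d s .
\end{equation}

Next let $w\in\W^\infty$ be real. Let $P_h=e^{-h\psi(D)}$, and let $\pi_h$ be the corresponding law. Integrate the third quantity in \eqref{Elem}, with $a=w(x)$ and $b=w(x+y)$, against $\pi_h(\mathrm dy)\d x$. The first two terms cancel, and we find
$$p\langle w-P_hw,Jw\rangle\ge c\iint|\delta_y\tilde w|^2\pi_h(\mathrm dy)\d x=2c\int(1-\Re e^{-h\psi})\,|\mathcal F\tilde w|^2\d\xi ,$$
where $\mathcal F$ is the unitary Fourier transform. Divide by $h$ and let $h\downarrow0$. By Fatou's lemma and $1+\varphi\le(1+\Lambda)(1+\sigma)$,
\begin{equation}\label{Coer}
\langle(1+\psi(D))w,Jw\rangle\ge c\int(1+\sigma)|\mathcal F\tilde w|^2\d\xi\ge c\,\cD(w).
\end{equation}

Now take a real $g\in\W^\infty$ and put $z=H(1+\psi(D))^{-1}g\in\W^\infty$. Let $z_s=Q_sz$ and $g_s=Q_sg$, so that $(1+\psi(D))z_s=Hg_s$. By \eqref{Coer}, \eqref{Form} and the Cauchy--Schwarz inequality,
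$$c\,\cD(z_s)\le\langle Hg_s,Jz_s\rangle\le C\,\cD(z_s)^{1/2}\cE_s^{1/2},$$
where
$$\cE_s:=\int g_s^2|z_s|^{p-2}\d x+\iint|\delta_yg_s|^2\big(|z_s|+|z_s(\cdot+y)|\big)^{p-2}\mu(\mathrm dy)\d x .$$
For any $\lambda>0$, the vector function $(z_s,\lambda g_s)$ satisfies $\lambda^2\cE_s\le\cD((z_s,\lambda g_s))$. Applying \eqref{HS} to $z$ and to $(z,\lambda g)$, we obtain
$$\|z\|_p^p\le C\int_0^\infty\cE_s\d s\le C\lambda^{-2}\big(\|z\|_p^p+\lambda^p\|g\|_p^p\big).$$
A large $\lambda$ gives $\|z\|_p\le C\|g\|_p$. This proves the theorem for symmetric $\varphi$.

{\bf (Step 2).} Let $\varphi$ be general. A high root of $1+\varphi$ is almost real, and this allows us to return to Step 1. For an integer $k\ge1$, consider the L\'evy exponent $\vartheta=(1+\varphi)^{1/k}-1$ and the multipliers
$$m_1=\frac{1+\Re\vartheta}{1+\vartheta},\qquad m_2=\frac{1+\Re\vartheta}{(1+\sigma)^{1/k}} .$$
By Step 1, $\|m_1\|_{M_{2p}}\le C(p)$ uniformly in $k$. Also $|\arg(1+\vartheta)|\le\pi/(2k)$, so $\|1-m_1\|_{M_2}\le\pi/(2k)$. By the Riesz--Thorin theorem we can fix $k=k(p)$ such that $\|1-m_1\|_{M_p}\le\frac12$. Then $\|1/m_1\|_{M_p}\le2$.

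We have $\Re\vartheta\le(1+\Lambda)(1+\sigma)^{1/k}$, and $(1+\sigma)^{1/k}-1$ is a L\'evy exponent. So Step 1 also gives $\|m_2\|_{M_p}\le C(p,\Lambda)$. Finally,
$$\frac{1+\varphi}{1+\psi}=\Big(\frac{m_2}{m_1}\Big)^k\,\frac{1+\sigma}{1+\psi},$$
and the last factor is covered by Step 1.
\end{proof}

Taking $\sigma$ in place of $\psi$, we get for $p\ge2$
\begin{equation}\label{Ell}
\|Aw\|_p\le C\|(1-S)w\|_p,\qquad A\in\cA_\Lambda,\quad w\in\W^\infty .
\end{equation}
For $c$ as in Section 2 and $g\in C([0,T];\W^\infty)$, the equation
$$\p_tv=Lv+\sum_jc_j(t)A_jv+g,\qquad v(0)=0,$$
has a unique solution in $C^1([0,T];\W^\infty)$, namely
$$v(t,x)=\int_0^t\E\,g(s,x+Z_t-Z_s+W^c_t-W^c_s)\d s .$$

\begin{corollary}\label{Frozen}
Let $p>\beta+2$. For $A\in\cA_\Lambda$ and $t\le T$,
\begin{align}
\|v\|_{p,t}+\|Av\|_{p,t}&\le C(p,\Lambda,T)\|g\|_{p,t},\label{MR}\\
\|v(t)\|_\infty&\le\Big(\int_0^tV(r)^{p'-1}\d r\Big)^{1/p'}\|g\|_{p,t},\label{Sup}
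\end{align}
and the last integral is finite.
\end{corollary}

\begin{proof}
The function $\i\eta+\psi(\xi)$ is a L\'evy exponent on $\R^{1+d}$ with real part $\sigma(\xi)$. If $c=0$, then on $[0,t]$ the function $e^{-s}v(s)$ is obtained from $e^{-s}g(s)1_{[0,t]}(s)$ by the multiplier $(1+\i\eta+\psi)^{-1}$. So \eqref{MR} follows from Theorem \ref{Mult}, applied to the exponent of $A$ and to $0$.

For general $c$ we condition on $W^c$, as in \cite{Zh}. We have $v(t,x)=\E\,\bar v(t,x+W_t^c)$, where $\bar v$ is the solution for $c=0$ with the source $g(s,x-W^c_s)$. Jensen's inequality and translation invariance give \eqref{MR}.

A probability density bounded by $V(r)$ has $L^{p'}$-norm at most $V(r)^{(p'-1)/p'}$. Thus \eqref{Sup} follows from H\"older's inequality. The integral is finite by {\bf(H1)}, because $(\beta+1)(p'-1)<1$.
\end{proof}

\section{A continuity estimate for quasi-linear systems}

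\begin{theorem}\label{Cont}
Assume {\bf(H1)} and {\bf(H2)}. Let $u\in\cC_T$ solve
$$\p_tu=Lu+\sum_ja_j(t,x,u)A_ju+F(t,x),\qquad|u|\le M,\quad|F|\le M .$$
Suppose that the $a_j$ are continuous, and that for $|v|,|v'|\le M$
$$0\le a_j(t,x,v)\le K,\qquad|a_j(t,x,v)-a_j(t,x',v')|\le\omega(|x-x'|+|v-v'|),$$
where $\omega$ is nondecreasing and $\omega(0+)=0$. Then for every $t_0\in(0,T]$ and $\eps>0$ there is $\delta>0$, depending only on $\psi,N,\Lambda,K,\omega,M,t_0,\eps$, such that
$$|u(t,x)-u(t,x')|\le\eps\qquad\text{whenever }t\in[t_0,T]\text{ and }|x-x'|\le\delta .$$
\end{theorem}

We first set up the process. By \eqref{Yos}, replacing each $A_j$ by $A_j^{(h)}$ changes $F$ by an arbitrarily small amount and preserves {\bf(H2)}. After increasing the bound on $F$ by one, we may thus assume that the $A_j$ are of compound Poisson type. We keep the letter $M$ for the enlarged bound. We may also assume that $t_0\le1$.

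Fix $t\in[t_0,T]$. For $s\in[0,t_0]$ put
$$U(s,x):=u(t-s,x),\qquad c_j(s,x):=a_j(t-s,x,U(s,x)),\qquad\cL:=L+\sum_jc_jA_j .$$
Let $X$ be the Markov process with generator $\cL$, and $\P_{s,y}$ its law when started from $y$ at time $s$. It is built by adding to $Z$ the jumps of $KA_j$, each accepted with probability $c_j(s,X_{s-})/K$. For $w\in\cC_{t_0}$, the process $w(s,X_s)-\int_0^s(\p_r+\cL)w(r,X_r)\d r$ is a martingale. In particular,
\begin{equation}\label{Mart}
Y_s:=U(s,X_s)+\int_0^sF(t-r,X_r)\d r
\end{equation}
is a martingale, and $|Y_s|\le2M$. Now take for $w$ a smooth function with values in $[0,1]$ that vanishes at $y$ and equals one outside $B_\eps(y)$. By \eqref{Trip} and optional stopping,
\begin{equation}\label{Exit}
\P_{s,y}\Big(\sup_{r\le h}|X_{s+r}-y|>\eps\Big)\le C_\eps h .
\end{equation}

\begin{definition}
Let $s+\tau/2\le t_0$. Under $\P_{s,y}$, put
$$\sT:=\inf\big\{r\ge0:\ |X_{s+r}-y|>\eps\ \text{ or }\ |U(s+r,X_{s+r})-U(s,y)|>\eps\big\}.$$
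The point $(s,y)$ is \emph{$(\eps,\tau)$-stable} if $\P_{s,y}(\sT<\tau/2)\le\eps$.
\end{definition}

The key fact is that nearby stable points carry almost the same value, although the coefficients at these points are not known in advance to be close.

\begin{lemma}\label{Key}
There is $\eps_0>0$, depending only on $\beta,N,\Lambda,K,\omega$, with the following property. Let $\eps\le\eps_0$ and let $\tau$ be good. If $(s,y^1)$ and $(s,y^2)$ are $(\eps,\tau)$-stable and $\rho_\tau(y^1-y^2)\le\frac12$, then
$$|U(s,y^1)-U(s,y^2)|\le2\eps .$$
\end{lemma}

\begin{proof}
Fix $p=\beta+3$, and write $h=\tau/2$ and $\Theta=\tau^{1/p'}V(\tau)^{1/p}$. For $i=1,2$, freeze the coefficients by setting
$$c^i_j(r):=a_j(t-s-r,y^i,U(s,y^i)).$$
Let $p^i_r$ be the density of $y^i+Z_r+W_r^{c^i}$.

{\bf (Step 1).} We estimate the occupation measure
$$\mu(g):=\E_{s,y^i}\int_0^{\sT\wedge h}g(r,X_{s+r})\d r .$$
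For $0\le g\in C_c^\infty((0,h)\times\R^d)$, let $v_g\ge0$ solve the backward equation
$$\p_rv_g+Lv_g+\sum_jc_j^i(r)A_jv_g=-g,\qquad v_g(h)=0 .$$
Reverse time in Corollary \ref{Frozen}. By \eqref{Good} we have $\int_0^hV(r)^{p'-1}\d r\le C\tau V(\tau)^{p'-1}$. Hence
\begin{equation}\label{vg}
v_g(0,y^i)=\iint p^i_r\,g\d x\d r\le C\Theta\|g\|_{p,h},\qquad\|A_jv_g\|_{p,h}\le C\|g\|_{p,h}.
\end{equation}
For $r<\sT$ we have $|c_j(s+r,X_{s+r})-c_j^i(r)|\le\omega(2\eps)$. So optional stopping gives
\begin{equation}\label{Dyn}
\Big|v_g(0,y^i)-\mu(g)-\E_{s,y^i}\,v_g(\sT\wedge h,X_{s+\sT\wedge h})\Big|\le\omega(2\eps)\sum_j\mu(|A_jv_g|).
\end{equation}

Let $\phi\ge0$ be an even mollifier in $x$, and put $\mu_\phi=\mu*\phi$. This measure has a bounded integrable density, so its $L^{p'}$-norm is finite. Apply \eqref{vg} and \eqref{Dyn} to $g*\phi$. Since $|A_jv_{g*\phi}|\le|A_jv_g|*\phi$, we find
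$$\mu_\phi(g)\le C\Theta\|g\|_{p,h}+C\omega(2\eps)\|\mu_\phi\|_{p',h}\|g\|_{p,h}.$$
For small $\eps$, taking the supremum over $g$ gives $\|\mu_\phi\|_{p',h}\le2C\Theta$. Let $\phi$ shrink to a point. Then $\mu$ has a density with the same bound.

We insert this in \eqref{Dyn}, and use $v_g(h)=0$, $v_g\le h\|g\|_\infty$ and stability. The result is
\begin{equation}\label{Comp}
\iint p^i_r\,g\d x\d r\le\mu(g)+\eps\tau\|g\|_\infty+C\omega(2\eps)\Theta\|g\|_{p,h}.
\end{equation}

{\bf (Step 2).} Suppose that $|U(s,y^1)-U(s,y^2)|>2\eps$. Then the strip $\Omega=(\tau/4,\tau/2)\times\R^d$ is covered by the two open sets
$$O_i:=\big\{(r,x)\in\Omega:\ |U(s+r,x)-U(s,y^i)|>\eps\big\}.$$
The function $G:=(p^1\wedge p^2)/V(\tau)$ is continuous on $\Omega$, and
$$0\le G\le D,\qquad\int_\Omega G\le\frac{\tau}{V(\tau)},\qquad\int_\Omega V(\tau)G^2\ge\frac{c_0\tau}4 .$$
The last inequality is Proposition \ref{Over}. One of the sets $O_i$ carries at least half of the last integral. For this $i$ we have $p^i\ge V(\tau)G$, so there is $g\in C_c^\infty(O_i)$ with
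$$0\le g\le G,\qquad\iint p^i_r\,g\d x\d r\ge c_0\tau/10 .$$
The bounds on $G$ give $\|g\|_\infty\le D$ and $\Theta\|g\|_{p,h}\le D\tau$. Moreover $\mu(g)=0$, because the process started from $y^i$ does not visit $O_i$ before time $\sT$. Thus \eqref{Comp} yields
$$c_0/10\le D\eps+CD\,\omega(2\eps),$$
which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cont}]
Let $\eps\le\eps_0$, and let $C_\eps$ be as in \eqref{Exit}. Choose $\theta\in(0,\frac12]$ and an integer $n$ such that
$$6D(1+NK\Lambda)\theta\le\eps/4,\qquad32M^2/(n\eps^2)\le\eps^2/2 .$$
Then choose good times $\tau_1>\dots>\tau_n$ with
$$\tau_{k+1}\le\theta\tau_k,\qquad\tau_1\le t_0,\qquad M\tau_1\le\eps/2,\qquad C_\eps\tau_1\le\eps^2/2 .$$
Finally, choose $\delta$ such that $\rho_{\tau_k}(z)\le\eps/4$ for all $k\le n$ and $|z|\le\delta$. These choices depend only on the quantities listed in the theorem.

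Let $|x-x'|\le\delta$. Let $X^1,X^2$ be independent, with laws $\P_{0,x}$ and $\P_{0,x'}$. Let $Y^1,Y^2$ be the corresponding martingales \eqref{Mart}.

{\bf (Step 1).} We find a scale at which both processes are likely to be at stable points. The intervals $(\theta\tau_k,\tau_k]$ are disjoint, and martingale increments are orthogonal. So for some $\tau\in\{\tau_1,\dots,\tau_n\}$, with $s:=\theta\tau$,
$$\sum_{i=1}^2\E|Y^i_\tau-Y^i_s|^2\le8M^2/n .$$
By Doob's inequality,
$$\sum_{i=1}^2\P\Big(\sup_{s\le r\le\tau}|Y^i_r-Y^i_s|>\eps/2\Big)\le\eps^2/2 .$$
On $[s,\tau]$ the integral in \eqref{Mart} varies by at most $\eps/2$, and $s+\tau/2\le\tau$. By \eqref{Exit} and the Markov property,
$$\sum_{i=1}^2\E\,\P_{s,X^i_s}(\sT<\tau/2)\le\eps^2 .$$
Hence, with probability at least $1-\eps$, both $(s,X^1_s)$ and $(s,X^2_s)$ are $(\eps,\tau)$-stable.

{\bf (Step 2).} We show that these two points are likely to be close. The martingale property applied to $e^{\i\xi\cdot x}$, together with Duhamel's formula, gives
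$$\big|\E e^{\i\xi\cdot(X^i_s-X^i_0)}-e^{-s\psi(\xi)}\big|\le sNK\Lambda(1+\sigma(\xi)).$$
By independence, $\Im\psi$ cancels in the difference $X^1_s-X^2_s$, and
$$\E\big[1-\cos(\xi\cdot(X^1_s-X^2_s))\big]\le1-\cos(\xi\cdot(x-x'))+2s(1+NK\Lambda)(1+\sigma(\xi)).$$
By \eqref{Mom},
$$\E\rho_\tau(X^1_s-X^2_s)\le\rho_\tau(x-x')+6D(1+NK\Lambda)\theta\le\eps/2 .$$
So $\rho_\tau(X_s^1-X_s^2)\le\frac12$ with probability at least $1-\eps$.

{\bf (Step 3).} By Lemma \ref{Key}, we have $|U(s,X_s^1)-U(s,X_s^2)|\le2\eps$ with probability at least $1-2\eps$. Therefore
$$|u(t,x)-u(t,x')|=|\E Y^1_s-\E Y^2_s|\le2\eps+4M\eps+2Ms\le(3+4M)\eps .$$
Since $\eps\le\eps_0$ was arbitrary, the theorem follows.
\end{proof}

\section{Global solvability of quasi-linear systems}

We now pass from continuity to smoothness by freezing the coefficients. Since $L$ has no definite order, the commutators are measured by means of $S$.

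\begin{lemma}\label{Comm}
Let $\zeta\in C_c^\infty(B_1)$, and let $\tilde\zeta\in C_c^\infty(\R^d)$ equal one on $B_3$. Let $p\in[2,\infty)$. For $A\in\cA_\Lambda\cup\{L\}$, $w\in C_b^\infty$ and $\lambda\ge1$,
$$\|A(\zeta w)-\zeta Aw\|_p\le C\big(\lambda^{-1/2}\|(1-S)(\tilde\zeta w)\|_p+\lambda^{1/2}\|w\|_\infty\big),$$
where $C$ does not depend on $A$, $w$ or $\lambda$.
\end{lemma}

\begin{proof}
Let $(b,\Sigma,\nu)$ be the triplet of $A$, and let $A'$ be $A$ with the jumps $|y|>1$ removed. Then
$$A(\zeta w)-\zeta Aw=wA'\zeta+\int_{|y|>1}w(\cdot+y)\,\delta_y\zeta\,\nu(\mathrm dy)+R,$$
where
$$R=\nabla\zeta\cdot\Sigma\nabla w+\int_{|y|\le1}\delta_y\zeta\,\delta_yw\,\nu(\mathrm dy).$$
By \eqref{Trip}, the first two terms have $L^p$-norm at most $C\|w\|_\infty$. In $R$ we may replace $w$ by $v:=\tilde\zeta w$.

Let $S_A\in\cA_\Lambda$ be the generator whose exponent is the real part of that of $A$. Its L\'evy measure is at least $\nu/2$. Put $\Gamma(v)=S_A(v^2)-2vS_Av$. By the Cauchy--Schwarz inequality, $|R|\le C\,\Gamma(v)^{1/2}$.

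Let $Q_s=e^{sS_A}$. By Jensen's inequality and translation invariance, $\Gamma(Q_rg)\le Q_r\Gamma(g)$. Hence
$$Q_s(g^2)-(Q_sg)^2=\int_0^sQ_r\Gamma(Q_{s-r}g)\d r\ge s\,\Gamma(Q_sg).$$
As $p\ge2$, this gives $\|\Gamma(Q_sg)^{1/2}\|_p\le s^{-1/2}\|g\|_p$. Now write $v=\int_0^\infty e^{-\lambda s}Q_s(\lambda-S_A)v\d s$. Since $\Gamma^{1/2}$ is sublinear,
$$\|\Gamma(v)^{1/2}\|_p\le C\lambda^{-1/2}\|(\lambda-S_A)v\|_p .$$
We conclude by \eqref{Ell}.
\end{proof}

\begin{proposition}\label{Lin}
Let $p>\beta+2$. Let $c_j:[0,T]\times\R^d\to[0,K]$ be continuous, with modulus of continuity $\omega'$ in $x$. If $w\in\cC_T$ solves
$$\p_tw=Lw+\sum_jc_jA_jw+g,\qquad w(0)=0,$$
then for $A\in\cA_\Lambda$ and $t\le T$,
$$\|w(t)\|_\infty+[Aw]_{p,t}\le C[g]_{p,t}.$$
The constant depends only on $\psi,N,\Lambda,K,\omega',p,T$.
\end{proposition}

\begin{proof}
Let $\delta<1$. Let $\zeta\in C_c^\infty(B_\delta)$ take values in $[0,1]$ and equal one on $B_{\delta/2}$. Put $\zeta_z=\zeta(\cdot-z)$, and define the finite quantities
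$$n(t):=\sup_z\|(1-S)(\zeta_zw)\|_{p,t},\qquad k(t):=\sup_z\sup_{A\in\cA_\Lambda\cup\{L\}}\|A(\zeta_zw)-\zeta_zAw\|_{p,t}.$$
The function $\tilde\zeta=(1_{B_4}*\zeta)/\|\zeta\|_1$ equals one on $B_3$ and is a superposition of translates of $\zeta$. So Lemma \ref{Comm} gives
\begin{equation}\label{k}
k(t)\le C_\delta\lambda^{-1/2}n(t)+C_\delta\lambda^{1/2}\Big(\int_0^t\|w(s)\|_\infty^p\d s\Big)^{1/p}.
\end{equation}
By \eqref{Ell},
\begin{equation}\label{zA}
\|\zeta_zAw\|_{p,t}\le Cn(t)+k(t),\qquad A\in\cA_\Lambda .
\end{equation}

The function $\zeta_zw$ solves the equation with the frozen coefficients $c_j(t,z)$ and the source
\begin{align*}
\zeta_zg&+\sum_j(c_j-c_j(t,z))\,\zeta_zA_jw+\big(\zeta_zLw-L(\zeta_zw)\big)\\
&+\sum_jc_j(t,z)\big(\zeta_zA_jw-A_j(\zeta_zw)\big).
\end{align*}
Apply Corollary \ref{Frozen} and take the supremum over $z$. With $C$ independent of $\delta$,
$$n(t)+\|w(t)\|_\infty\le C\big([g]_{p,t}+\omega'(\delta)\,n(t)+k(t)\big).$$
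Choose first $\delta$ small, and then $\lambda$ large in \eqref{k}. This absorbs $n(t)$ and gives
$$n(t)+\|w(t)\|_\infty\le C[g]_{p,t}+C\Big(\int_0^t\|w(s)\|_\infty^p\d s\Big)^{1/p}.$$
By Gronwall's inequality, $\|w(t)\|_\infty$, $n(t)$ and $k(t)$ are all at most $C[g]_{p,t}$. To finish, use \eqref{zA} and cover $B_1(z)$ by finitely many balls of radius $\delta/2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Assume {\bf(H1)} and {\bf(H2)}, and let $T>0$. Let
$$a_j:[0,T]\times\R^d\times\R^m\to[0,\infty),\qquad f:[0,T]\times\R^d\times\R^m\to\R^m$$
be smooth. Suppose that they and all their derivatives are bounded on $[0,T]\times\R^d\times B_R$ for every $R$, and that
$$v\cdot f(t,x,v)\le C(1+|v|^2).$$
Then for every $u_0\in C_b^\infty(\R^d;\R^m)$, system \eqref{Sys} has a unique solution $u\in\cC_T$.
\end{theorem}

\begin{proof}
{\bf (Step 1).} Let $u\in\cC_T$ be a solution. We prove that for all $k\ge0$ and $p>\beta+2$,
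\begin{equation}\label{Apr}
\sup_{t\le T}\|\nabla^ku(t)\|_\infty+\sum_j[A_j\nabla^ku]_{p,T}\le C_{k,p},
\end{equation}
where the constant depends on the $A_j$ only through $N$ and $\Lambda$.

Put $c_j=a_j(t,x,u)$ and $\cL=L+\sum_jc_jA_j$. By Lemma \ref{Max}, $u$ is bounded a priori. Hence so are $c_j$ and $f(t,x,u)$. Thus
$$(\p_t-\cL)(u-u_0)=f(t,x,u)+\cL u_0$$
is bounded, and Lemma \ref{Max} gives $\|u(t)-u_0\|_\infty\le C\sqrt t$. We use this for small $t$, and Theorem \ref{Cont} for the remaining times. We obtain an a priori modulus of continuity in $x$ for $u$, and hence for the $c_j$, on all of $[0,T]$. Proposition \ref{Lin}, applied to the components of $u-u_0$, now gives \eqref{Apr} for $k=0$.

Let $k\ge1$, and assume \eqref{Apr} for all lower orders and all $p>\beta+2$. For a multi-index $\gamma$ with $|\gamma|=k$, the function $w=\p^\gamma(u-u_0)$ solves $\p_tw=\cL w+g$, where
$$g=\cL\p^\gamma u_0+\p^\gamma[f(t,x,u)]+\sum_j\sum_{0\ne\gamma'\le\gamma}\binom\gamma{\gamma'}\p^{\gamma'}c_j\,A_j\p^{\gamma-\gamma'}u .$$
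By the chain rule and the induction hypothesis,
$$|g|\le C\Big(1+\sum_j\sum_{l<k}|A_j\nabla^lu|\Big)+C\|\nabla^ku(t)\|_\infty\Big(1+\sum_j|A_ju|\Big).$$
We already control $[A_ju]_{2p,T}$. So the Cauchy--Schwarz inequality gives
$$[g]_{p,t}\le C+C\Big(\int_0^t\|\nabla^ku(s)\|_\infty^{2p}\d s\Big)^{1/(2p)}.$$
Proposition \ref{Lin} and Gronwall's inequality yield \eqref{Apr} at order $k$.

{\bf (Step 2).} Replace $A_j$ by the bounded operator $A_j^{(h)}$. Let $E_k$ be the space of functions whose derivatives up to order $k$ are bounded and uniformly continuous. The operator $L$ generates a strongly continuous contraction semigroup on $E_k$, and the nonlinearity is now locally Lipschitz on $E_k$. So Duhamel's formula and the contraction principle give a local solution $u^h$.

The equation for each derivative of $u^h$ is linear in the derivatives of that order. Its coefficients are controlled by the lower order ones. Hence the solution stays in every $E_k$ as long as it is bounded. By Lemma \ref{Max} it remains bounded, so $u^h\in\cC_T$.

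By \eqref{Yos}, estimate \eqref{Apr} holds for $u^h$ uniformly in $h$. The equation then bounds all $\p_t\nabla^ku^h$ uniformly as well. By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$, the functions $u^h$ and all their spatial derivatives converge locally uniformly. Call the limit $u$. By \eqref{Yos} and dominated convergence, $Lu^h\to Lu$ and $A_j^{(h)}u^h\to A_ju$ pointwise and boundedly. So $u$ solves \eqref{Sys} in integral form, and therefore $u\in\cC_T$.

{\bf (Step 3).} Let $\bar u\in\cC_T$ be another solution, and put $w=u-\bar u$. The functions $A_j\bar u$ are bounded, so $|\p_tw-\cL w|\le C|w|$. Lemma \ref{Max} gives $w=0$.
\end{proof}

\section{First order systems with critical diffusion}

\begin{corollary}\label{CorB}
Let $L$ be any L\'evy generator satisfying \eqref{Crit}. Let $f$ be as in Theorem \ref{Main}, and let the vector field $b(t,x,v)\in\R^d$ satisfy the same smoothness and local boundedness assumptions. Then for every $u_0\in C_b^\infty(\R^d;\R^m)$, the system
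$$\p_tu=Lu+b(t,x,u)\cdot\nabla u+f(t,x,u),\qquad u(0)=u_0,$$
has a unique solution in $\cC_T$. In particular, the Burgers system \eqref{Bur} is globally regular in every dimension.
\end{corollary}

\begin{proof}
Condition \eqref{Crit} gives {\bf(H1)} with $\beta=d$, and {\bf(H2)} for the L\'evy generators $\pm\p_i$. Moreover
$$b_i\p_i=(1+b_i+b_i^2)\,\p_i+(1+b_i^2)(-\p_i),$$
and both coefficients are positive. So Theorem \ref{Main} applies.
\end{proof}

Within $L^p$-theory, condition \eqref{Crit} cannot be weakened.

\begin{theorem}\label{Opt}
Let $d\ge2$ and $p\in[1,\infty)$, and let $L$ be any L\'evy generator. Then \eqref{Crit} holds if and only if there is a constant $C$ such that every $u\in\cC_1$ with
$$\p_tu+u\cdot\nabla u=Lu+F,\qquad u(0)=0,\qquad|F|\le1,$$
satisfies $[\nabla u]_{p,1}\le C$.
\end{theorem}

\begin{proof}
Assume \eqref{Crit}. By H\"older's inequality we may take $p>d+2$. Lemma \ref{Max} gives $\|u(t)\|_\infty\le C\sqrt t$. Together with Theorem \ref{Cont}, this gives an a priori modulus of continuity on $[0,1]$. The estimate then follows from Proposition \ref{Lin} with $A=\p_i$.

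Conversely, let $|\xi|\ge1$, and let $e$ be a unit vector orthogonal to $\xi$. Put
$$F(t,x)=\cos\big(\xi\cdot x-t\Im\psi(\xi)\big)\,e,\qquad u(t,x)=F(t,x)\int_0^te^{-r\sigma(\xi)}\d r .$$
Then $u\cdot\nabla u=0$ and $\p_tu=Lu+F$. Since $[\nabla u]_{p,1}\ge c|\xi|/(1+\sigma(\xi))$, a uniform bound implies \eqref{Crit}.
\end{proof}

\begin{example}
Corollary \ref{CorB} applies to the following operators.
\begin{enumerate}[(i)]
\item Every operator whose L\'evy measure dominates a nondegenerate $1$-stable measure. This includes $-|\p_1|-\dots-|\p_d|$, and all the operators of order one for which the linear theory was developed in \cite{Zh}.
\item The operator with the atomic, one-sided L\'evy measure
$$\nu=\sum_{i=1}^d\sum_{k\ge0}2^k\,\epsilon_{2^{-k}e_i},$$
where $\epsilon_y$ is the Dirac mass at $y$. For $|\xi_i|\ge1$, the term with $2^{-k}|\xi_i|\in[1,2)$ gives $\sigma(\xi)\ge c|\xi_i|$. Here $|\Im\psi(\xi)|$ is of order $|\xi|\log|\xi|$, so there is no cancellation or sector condition.
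\item The sum of either of these and an arbitrary L\'evy generator.
\end{enumerate}
\end{example}

\begin{example}
Let $\alpha_1,\dots,\alpha_d\in(0,2]$ be arbitrary. Theorem \ref{Main} gives global smooth solutions of
$$\p_tu+\sum_{i=1}^da_i(t,x,u)\,|\p_i|^{\alpha_i}u=\sum_{i:\,\alpha_i\ge1}b_i(t,x,u)\,\p_iu+f(t,x,u),$$
for coefficients as above with $a_i\ge1$. Take $L=-\sum_i|\p_i|^{\alpha_i}$, for which {\bf(H1)} holds with $\beta=\sum_i1/\alpha_i$. In this example the diffusion is singular, has a different order in each direction, and depends on the solution. The transport terms are critical in the directions with $\alpha_i=1$.
\end{example}

\end{document}
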